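\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\ad}{ad}
\newcommand{\mf}{\mathfrak}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\title{Differential-difference equations associated with the
electrical Lie algebras of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\noindent\hrulefill
\par\noindent{\bf Abstract.}\quad
We construct a hierarchy of local commuting lattice equations for every affine
Kac--Moody algebra, every periodic reduced word in its Weyl group and every
vertex type electrical deformation of its nilpotent subalgebra. The discrete
Sawada--Kotera hierarchies of Adler and Postnikov correspond to one family of
words of type $A^{(1)}$. We also prove that each flow of the modified
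Drinfeld--Sokolov hierarchy of any affine type, including the twisted and
exceptional ones, is a formal continuous limit of one of these lattices.
\par\noindent\hrulefill

\section{Introduction}

A two-component representative of the equations constructed below is
\begin{equation}\label{A22}
\begin{aligned}
 u_{,t}&=u^2\bigl(w(u_1+u)-w_{-1}(u+u_{-1})\bigr),\\
 w_{,t}&=2w^2(u_1^2-u^2)-\gamma w(u_1-u),
\end{aligned}
\end{equation}
where $u_j=u(n+j,t)$, a comma denotes a derivative and $\gamma$ is a constant.
It is a homogeneous system with an added term of lower degree, like the lattice
\begin{equation}\label{dSK}
 u_{,t}=u^2(u_2u_1-u_{-1}u_{-2})-u(u_1-u_{-1})
\end{equation}
found in \cite{TH} and generalized in \cite{HCB}. Adler and Postnikov \cite{AP}
related (\ref{dSK}) to the fractional operators
\begin{equation}\label{frac}
 \mathsf L=Q^{-1}P,\qquad P=(uT^m+1)T^l,\quad Q=T^m+u,
\end{equation}
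where $T$ is the shift. They proved that any coprime $l,m>0$ give a hierarchy
dSK$^{(l,m)}$ of local commuting flows, and obtained the Sawada--Kotera (SK)
equation in a continuous limit.

We show that this construction is a special case of one which works for all
affine algebras. Consider the linear problem
\begin{equation}\label{lin}
 \Psi_{n+1}=\exp(v_n\xi_{i_n})\Psi_n,\qquad \xi_i=e_i+a_ih_i-a_i^2f_i .
\end{equation}
Here $e_i,f_i,h_i$ are the Chevalley generators, $a_i$ are arbitrary constants
and $(i_n)$ is a periodic reduced word in the affine Weyl group. The elements
$\xi_i$ generate an electrical Lie algebra. These algebras were introduced by
Lam and Pylyavskyy \cite{LP}, and the realization by the $\xi_i$ is due to
Berenstein, Gainutdinov and Gorbounov \cite{BGG}. Our results are as follows.
\begin{itemize}
\item Every problem (\ref{lin}) has commuting local isospectral flows of
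arbitrarily high order, given by Laurent polynomials in the $v_n$
(Theorem \ref{th:flows}).
\item For the algebra $A^{(1)}_{l+m-1}$, with $a_i=-1$ and
$mi_n\equiv n\pmod{l+m}$, these flows include the whole dSK$^{(l,m)}$ hierarchy
(Theorem \ref{th:dSK}).
\item For $a_i=0$, one long wave substitution turns suitable lattice flows into
all flows of the modified Drinfeld--Sokolov hierarchy \cite{DS} of the same
algebra (Theorem \ref{th:limit}). The word is arbitrary for the untwisted
algebras. For the twisted ones it is assumed regular, and such words always
exist.
\end{itemize}
System (\ref{A22}) corresponds to $A_2^{(2)}$. In this case the limiting
hierarchy is the common modification \cite{FG} of the SK and Kaup--Kupershmidt
(KK) hierarchies.

Let us compare this with earlier work. The recursion and Hamiltonian operators
of (\ref{dSK}) were found in \cite{CMW}, and other lattice analogs of the KK
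equation were studied in \cite{GY,PW}. Yin and Fu \cite{YF} obtained
semi-discrete Drinfeld--Sokolov equations of the four types $A_r^{(1)}$,
$A_{2r}^{(2)}$, $C_r^{(1)}$, $D_{r+1}^{(2)}$ by direct linearization. At
$a_i=0$, the $v_n$ are classical analogs of the variables used for lattice $W$
algebras \cite{Pugay,ABC}. The closest result in this direction belongs to
Enriquez and Feigin \cite{EF}. They constructed the local integrals and flows
for $A_1^{(1)}$ and remarked that the problem can be posed for any affine
algebra. For general root systems, one knows the difference Drinfeld--Sokolov
Poisson structures \cite{SS} and the finite-dimensional integrable systems on
double Bruhat cells \cite{Williams}. Limits of an entire hierarchy were studied
for the Toda lattice in \cite{Gieseker,MP}, and the form of our substitution,
with corrections in all orders, follows \cite{Gieseker}. We are not aware of
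published lattice hierarchies for general electrical algebras, or of a limit
theorem for local lattices which covers all affine types.

Section \ref{s:pre} collects the algebraic facts which we use. The hierarchies
are constructed and compared with dSK$^{(l,m)}$ in section \ref{s:lat}. Section
\ref{s:lim} deals with the continuous limit, and section \ref{s:ex} with
examples.

\section{Preliminaries}\label{s:pre}

\subsection{Definitions and notations}

We refer to \cite{Kac} for affine algebras. Let $\mf g$ be the derived algebra
of an affine Kac--Moody algebra modulo its center. It has generators
$e_i,f_i,h_i$, $i=0,\dots,r$, simple roots $\alpha_i$, reflections $s_i$ and
Cartan matrix $c_{ij}=\alpha_j(h_i)$. We realize it as a loop algebra, possibly
twisted, of a simple Lie algebra $\bar{\mf g}$ of rank $\bar r$. The
distinguished root $\alpha_0$ enters the minimal imaginary root $\delta$ with
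coefficient $1$.

Let $\mu$ be the least positive power of the loop parameter such that
$\mu\mf g=\mf g$. The Killing form gives an invariant form $(\,,)$ on $\mf g$
with values in $\CC[\mu^{\pm1}]$, and $\langle\,,\rangle$ denotes its constant
term. We use the grading $\mf g=\bigoplus\mf g^p$ with $\deg e_i=1$,
$\deg f_i=-1$. The centralizer $\mf t$ of $\mf h=\mf g^0$ consists of the loops
with values in a Cartan subalgebra of $\bar{\mf g}$.

Let $\hat{\mf g}$ be the algebra of series $X=\sum_{p\le q}X^p$,
$X^p\in\mf g^p$. If $X^q\ne0$, we call it the top part and write $\deg X=q$. All
groups act in the adjoint representation: $e^X$ means $\exp\ad X$, and $gX$ is
the image of $X$ under $g$. Put
\[
 \mf n_+=\bigoplus_{p>0}\mf g^p,\qquad
 \mf b=\{X\in\hat{\mf g}:\deg X\le0\},\qquad
 \mathcal N=\{e^X:\deg X<0\}.
\]
Coefficients may lie in any commutative $\CC$-algebra, which is omitted from
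the notation. Root strings have at most five elements, so the group $SL_2$
attached to a vertex $i$ changes degrees by at most $4$.

The elements $\xi_i=e^{-a_if_i}e_i$ from (\ref{lin}) satisfy
\cite[Theorem 1.2]{BGG}
\begin{equation}\label{Serre}
 (\ad\xi_i)^{1-c_{ij}}\xi_j=
 \begin{cases}-2c_{ji}a_ia_j\xi_i,& c_{ij}=-1,\\ 0,&\text{otherwise,}\end{cases}
 \qquad i\ne j.
\end{equation}
Up to terms of lower length, these are the defining relations of $\mf n_+$.
Choose Lie monomials in the $e_i$ which form a basis of $\mf n_+$. The same
monomials in the $\xi_i$ then span the subalgebra $\mf k$ generated by the
$\xi_i$, and have the chosen basis as their top parts (cf.\
\cite[Theorem 1.3]{BGG}). Hence
\begin{equation}\label{split}
 \hat{\mf g}=\mf k\oplus\mf b,\qquad \mf k\cap(\mf b+\CC e_i)=\CC\xi_i .
\end{equation}
The projections onto $\mf k$ and $\mf b$ are denoted $\pi_+$ and $\pi_-$. They
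depend polynomially on $a=(a_i)$, and $\mf k=\mf n_+$ at $a=0$.

\subsection{Periodic words}

A {\em word} is a periodic sequence $(i_n)_{n\in\mathbb Z}$ such that all
products $s_{i_k}\cdots s_{i_{n+1}}s_{i_n}$ are reduced. Translations have
finite index in the Weyl group, so we can fix a period $N$ such that
\begin{equation}\label{transl}
 s_{i_{n+N-1}}\cdots s_{i_n}\beta=\beta+\beta(\nu_n)\delta
\end{equation}
for all roots $\beta$. Here $\nu_n\in\mf h$ and $\nu_{n+1}=s_{i_n}\nu_n$. The
left side is a negative root for $\beta=\alpha_{i_n}$, hence
$\alpha_{i_n}(\nu_n)<0$. Every letter occurs in the word, since
$\sum_{n=0}^{N-1}\alpha_{i_n}(\nu_n)h_{i_n}=\nu_0-\nu_N=0$ and any $r$ of the
$h_i$ are independent.

The word is {\em regular} if no real root vanishes on $\nu_0$. The length of a
translation is multiplied by $k$ under taking the $k$-th power. Therefore a
reduced expression of any nontrivial translation can be repeated to give a
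word, and regular words exist for every $\mf g$.

Let $v_n$ be independent variables and $u_n=1/v_n$. From now on a subscript $n$
denotes a lattice site. A computation in $SL_2$ gives, for $i=i_n$,
\begin{equation}\label{Bruhat}
 L_n:=e^{v_n\xi_i}=e^{(u_n-a_i)f_i}\,\sigma_n\,e^{(u_n+a_i)f_i},\qquad
 \sigma_n=\begin{pmatrix}0&v_n\\-u_n&0\end{pmatrix}.
\end{equation}
The automorphism $\sigma_n$ maps the root space $\mf g_\beta$ onto
$\mf g_{s_i\beta}$, and its action on $\mf t$ does not depend on $v_n$.

Let $\mf z$ be the center of $\ker\ad\nu_0$, and $\mf z_+$ its part of positive
degree. We have
\[
 \CC[\mu^{\pm1}]\nu_0\subset\mf z\subset\mf t,
\]
and $\mf z=\mf t$ for a regular word. For $z\in\mf z$ we put $z_0=z$,
$z_{n+1}=\sigma_nz_n$. At each value of the loop parameter, the product of $N$
successive $\sigma_n$ is an inner automorphism of $\bar{\mf g}$ which fixes
$\mf h$. Since $\mf h$ contains regular elements, this product fixes $\mf t$.
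Thus $z_{n+N}=z_n$.

\subsection{Drinfeld--Sokolov hierarchies}\label{s:DS}

Here $a=0$. Let $f=\sum f_i$ and $\Lambda=\sum\kappa_ie_i\ne0$, where
$\sum\kappa_ih_i=0$. This defines $\Lambda$ up to a factor, and all $\kappa_i$
are nonzero. The elements $f$ and $\Lambda$ have the same centralizer $\mf s$.
It is abelian, graded and of rank $\bar r$ over $\CC[\mu^{\pm1}]$, and
\cite{Kac,DS}
\begin{equation}\label{s}
 \mf g=\mf s\oplus\mf s^\perp,\qquad
 \mf s^\perp=[\Lambda,\mf g]=[f,\mf g],\qquad \mf s^0=0.
\end{equation}
We write $\mf s_-$ for its part of negative degree.

For an $\mf h$-valued function $\phi(x)$, there is a unique $U\in\mathcal N$
such that the components of $\log U$ lie in $\mf s^\perp$ and
\begin{equation}\label{U}
 U^{-1}(\partial_x+\phi_{,x}-\Lambda)U=\partial_x-\Lambda+\Theta,
\end{equation}
where the components of $\Theta$ lie in $\mf s_-$. The coefficients of $U$ are
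differential polynomials in $\phi_{,x}$. The modified Drinfeld--Sokolov
hierarchy \cite{DS}, in the potential form, is
\begin{equation}\label{DS}
 \phi_{,\tau}=-(U\Lambda_p)^0,\qquad \Lambda_p\in\mf s^p,\quad p>0 .
\end{equation}
Miura maps send it into the KdV type hierarchies attached to the vertices of
the Dynkin diagram.

We need the description of (\ref{DS}) given by Feigin and Frenkel \cite{FF}.
Let $\mathcal B$ be the group of elements $b=e^\phi g$, where $\phi\in\mf h$ and
$g\in\mathcal N$. Let $\mathcal O$ be its algebra of functions, generated by
the $e^{\pm\alpha_i(\phi)}$ and the coefficients of $\log g$. The formula
\begin{equation}\label{DX}
 (D_Xb)b^{-1}=-\pi_-(bX),\qquad X\in\mf g,
\end{equation}
defines derivations of $\mathcal O$ which satisfy $[D_X,D_Y]=-D_{[X,Y]}$.

Write $b=e^\phi Ue^Z$, with the components of $\log U$ in $\mf s^\perp$ and
those of $Z$ in $\mf s_-$. For $X=\Lambda$, equation (\ref{DX}) is (\ref{U})
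with $\partial_x=D_\Lambda$ and $\Theta=-D_\Lambda Z$. For $X=\Lambda_p$, its
part of degree zero is (\ref{DS}). For $X\in\mf s_-$, the derivation $D_X$ only
translates $Z$. Consequently the common kernel of the $D_X$, $X\in\mf s_-$, is
\begin{equation}\label{ker}
 \CC\bigl[e^{\pm\alpha_i(\phi)},\ D_\Lambda^j\alpha_i(\phi)\bigr],
 \qquad 1\le i\le r,\quad j\ge1.
\end{equation}
The elements $e^{\alpha_i(\phi)}$ and $D_\Lambda^j\alpha_i(\phi)$ are
algebraically independent, because $U$ and $Z$ can be found for any formal
series $\phi(x)$.

\section{Lattices associated with affine algebras}\label{s:lat}

\subsection{Lax representation}

We look for equations $v_{n,t}=F_n$ compatible with (\ref{lin}) and with
$\Psi_{n,t}=A_n\Psi_n$. The compatibility condition is
\begin{equation}\label{zc}
 A_{n+1}-L_nA_n=F_n\xi_{i_n}.
\end{equation}
The role of the powers of a Lax operator will be played by solutions of
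$R_{n+1}=L_nR_n$. To find local ones, we reduce $L_n$ to $\sigma_n$ on a long
interval and show that the influence of its ends decays. The first step is a
coordinate form of the fact that a minimal gallery in a building lies in an
apartment.

\begin{lemma}\label{l:frame}
On any finite interval of sites there exist $g_n\in\mathcal N$ such that
$L_ng_n=g_{n+1}\sigma_n$. Their coefficients are polynomials in the $a_i$ and in
finitely many $v_j^{\pm1}$.
\end{lemma}
\begin{proof}
Take $g_n=1$ at the left end. Suppose that the $g_n$ are constructed for
$n\le k$, and let $i=i_k$. The vectors
$f^{(n)}=\sigma_n^{-1}\cdots\sigma_{k-1}^{-1}f_i$ have the roots
$-s_{i_n}\cdots s_{i_{k-1}}\alpha_{i_k}$, which are negative because the word is
reduced. Hence the change $g_n\to g_ne^{cf^{(n)}}$ keeps $g_n$ in $\mathcal N$,
and it preserves the relations already obtained. Choose $c$ so that the
logarithm of $g=e^{(u_k+a_i)f_i}g_k$ has no term with $f_i$. Since $s_i$
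permutes the other negative roots, $\sigma_kg\sigma_k^{-1}\in\mathcal N$. By
(\ref{Bruhat}), we can take $g_{k+1}=e^{(u_k-a_i)f_i}\sigma_kg\sigma_k^{-1}$.
\end{proof}

\begin{lemma}\label{l:decay}
Let $z\in\mf z$ be homogeneous. Suppose that $X_{j+1}=\sigma_jX_j$ and
$\deg X_j\le M$ on the interval $|j-n|\le KN$, and that the top part of $X_n$
lies in $[\mf g,z_n]$. Then $\deg X_n\le M-K$.
\end{lemma}
\begin{proof}
The operator $\ad z_n$ commutes with $\ad\nu_n$ and vanishes on its kernel. So
the top part of $X_n$ has a nonzero component in some $\mf g_\beta$ with
$\beta(\nu_n)\ne0$. By (\ref{transl}), one of the elements $X_{n\pm KN}$ has a
nonzero component with the root $\beta+K|\beta(\nu_n)|\delta$. Its degree is at
least $\deg X_n+K$.
\end{proof}

Let $z\in\mf z$ be homogeneous of degree $q$. For any $g\in\mathcal N$,
\begin{equation}\label{top}
 gz=z\quad\text{or the top part of }gz-z\text{ lies in }[\mf g,z].
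\end{equation}
Indeed, let $Y$ be the top part of $\log g$. If $[Y,z]\ne0$, this is the top
part of $gz-z$. Otherwise replace $g$ by $ge^{-Y}$, which does not change $gz$,
and repeat.

Take the $g_j$ of Lemma \ref{l:frame} on the interval $|j-n|\le KN$. The
sequence $\tilde R_j=g_jz_j$ satisfies
\begin{equation}\label{locres}
 \tilde R_{j+1}=L_j\tilde R_j,\qquad \tilde R_j\in\mathcal Nz_j.
\end{equation}
For any other solution of (\ref{locres}) on this interval, Lemma \ref{l:decay}
applies to $g_j^{-1}\tilde R_j-z_j$ by (\ref{top}). It gives
$\deg(\tilde R_n-g_nz_n)\le q-K$. Therefore each component of $g_nz_n$
stabilizes as $K$ grows, and we obtain the {\em resolvent}
\[
 R_n(z)=\lim_{K\to\infty}g_nz_n .
\]
Any solutions of (\ref{locres}) on growing intervals have the same limit. This
remains true when the $v_n$ are specialized to invertible elements of any
commutative $\CC$-algebra.

We extend $R_n(z)$ linearly to all $z\in\mf z$. Each of its components is a
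polynomial in the $a_i$ and in finitely many $v_j^{\pm1}$, and
\begin{equation}\label{R}
\begin{gathered}
 R_{n+1}=L_nR_n,\qquad R_{n+N}=T^N(R_n),\\
 R_n(\mu z)=\mu R_n(z),\qquad [R_n(z),R_n(z')]=0,
\end{gathered}
\end{equation}
where $T:v_j\mapsto v_{j+1}$.

\subsection{$r$-matrix formulation}

We use the $r$-matrix $\frac12(\pi_+-\pi_-)$ of the decomposition
(\ref{split}).

\begin{theorem}\label{th:flows}
Let the algebra $\mf g$, the word and the constants $a_i$ be arbitrary. For
$z\in\mf z_+$, put $A_n=\pi_+R_n(z)$.
\begin{itemize}
\item[(i)] Equation (\ref{zc}) holds with a coefficient $F_n=F^z_n$ which is a
polynomial in the $a_i$ and in finitely many $v_j^{\pm1}$, and
$F_{n+N}=T^N(F_n)$.
\item[(ii)] The flows $\partial_zv_n=F^z_n$ commute with each other.
\item[(iii)] If $z\ne0$, then some $F^z_n$ depends on a variable $v_j$ with
$|n-j|\ge\frac14\deg z$. In particular, the map $z\mapsto\partial_z$ is
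injective and the orders of the flows are unbounded.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $B_n=\pi_-R_n$. Then $A_{n+1}-L_nA_n=L_nB_n-B_{n+1}$. The left side lies
in $\mf k$ and the right side lies in the subalgebra $\mf b+\CC e_{i_n}$. It
remains to use (\ref{split}) and (\ref{R}).

(ii) We may assume that $z,z'$ are homogeneous. Write $\partial=\partial_z$, and
mark the objects related to $z'$ by a prime. Let $\tilde R_j=g_jz'_j$ on the
interval $|j-n|\le KN$, and put $Y_j=\partial\tilde R_j-[A_j,\tilde R_j]$.
Equation (\ref{zc}) implies $Y_{j+1}=L_jY_j$. Moreover,
$\deg Y_j\le\deg z+\deg z'$ and
\[
 g_j^{-1}Y_j=\bigl[g_j^{-1}\partial g_j-g_j^{-1}A_j,\ z'_j\bigr].
\]
Applying Lemma \ref{l:decay} and letting $K\to\infty$, we get
$\partial R'_n=[A_n,R'_n]$. The rest is the usual $r$-matrix computation. Since
$[R,R']=0$,
\begin{align*}
 \Omega&:=\partial A'-\partial'A-[A,A']
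 =\pi_+\bigl([A,R']+[R,A']-[A,A']\bigr)\\
 &\phantom{:}=-\pi_+[B,B']=0,
\end{align*}
while (\ref{zc}) gives
$([\partial,\partial']v_n)\xi_{i_n}=\Omega_{n+1}-L_n\Omega_n$.

(iii) Let $y$ be the top part of $z$, of degree $q$. There is a site $j$ with
$[e_{i_j},y_j]\ne0$. Otherwise each $y_j$, being of weight zero, would be fixed
by the group $SL_2$ of the vertex $i_j$. Then $y_j=y$ for all $j$, and $y$ would
be central in $\mf g$.

Let $\Psi_j=1$, $\Psi_{n+1}=L_n\Psi_n$. Differentiate (\ref{zc}) with respect to
$v_j$, apply $\Psi_{n+1}^{-1}$ and sum over $n$. Only finitely many $A_n$ depend
on $v_j$, so their derivatives cancel and
\[
 [A_j,\xi_{i_j}]=\sum_n\frac{\partial F_n}{\partial v_j}\,\Psi_n^{-1}\xi_{i_n}.
\]
The left side has degree $q+1$. The $n$-th term on the right has degree at most
$1+4|n-j|$.
\end{proof}

Let $\rho_c$ be the automorphism which multiplies $\mf g^p$ by $c^p$. It sends
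$\xi_i(ca)$ to $c\,\xi_i(a)$. Hence, for $z$ homogeneous of degree $q$,
\begin{equation}\label{hom}
\begin{gathered}
 \rho_cR_n(z)[v;ca]=c^qR_n(z)[cv;a],\\
 F^z_n[cv;a]=c^{1-q}F^z_n[v;ca].
\end{gathered}
\end{equation}
Thus the lattice is homogeneous at $a=0$, and the constants $a_i$ add terms of
lower degree in the variables $u_n$.

\subsection{Fractional Lax operators}\label{s:frac}

We recall the following facts from \cite[sections 3.1, 3.3]{AP}. Let the
operator (\ref{frac}) be expanded in decreasing powers of $T$. The flow
$\partial_{t_p}$ of dSK$^{(l,m)}$ satisfies
\begin{equation}\label{PQ}
 P_{,t_p}=\mathsf BP-P\mathsf A,\qquad Q_{,t_p}=\mathsf BQ-Q\mathsf A,\qquad
 \mathsf A=\mathsf L^{pm}-\mathsf H .
\end{equation}
Here $\mathsf A,\mathsf B$ are Laurent polynomials in $T^m$ with local
coefficients, and $\mathsf H$ is a series in nonpositive powers of $T^m$.

\begin{theorem}\label{th:dSK}
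Let $l,m>0$ be coprime and $d=l+m$. Let $\mf g$ be of type $A^{(1)}_{d-1}$,
$a_i=-1$ and $mi_n\equiv n\pmod d$. Then $(i_n)$ is a word, and for every
$p\ge1$ the flow $\partial_{t_p}$ of dSK$^{(l,m)}$ coincides with $\partial_z$,
where $z$ is a nonzero multiple of $\mu^p\nu_0$ and $u(n)=1/v_n$.
\end{theorem}
\begin{proof}
We realize loops as infinite matrices with $X_{s+d,s'+d}=X_{ss'}$. Then
$e_i=\sum_{s\equiv i}E_{s,s+1}$, $f_i$ is its transpose and $\mu=S^d$, where
$S=\sum e_i$.

{\em The linear problem.} For $\Phi(j,k)=\lambda^{-k}\psi(jm+kl)$, the equation
$P\psi=\lambda Q\psi$ becomes the discrete Moutard equation \cite{NS}
\begin{equation}\label{Moutard}
 \Phi(j+1,k+1)-\Phi(j,k)=v_{jm+kl}\bigl(\Phi(j+1,k)-\Phi(j,k+1)\bigr).
\end{equation}
Let $V$ be the module over $\CC[v_n^{\pm1}]$ generated by the symbols
$\Phi(j,k)$ with these relations. For each $n$, the points with
$n\le jm+kl<n+d$ form a staircase with one point on every diagonal $j-k=s$. The
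corresponding symbols $\Phi_s$ are a basis of $V$. The step from $s-1$ to $s$,
which we number by $s$, is either horizontal ($j\to j+1$) or vertical
($k\to k-1$).

The change $n\to n+1$ replaces $\Phi_s$ by
$\Phi_s+v_n(\Phi_{s+1}-\Phi_{s-1})$ for $s\equiv i_n$. In terms of
$\chi=(1+S^{-1})\Phi$, it adds $v_n(\chi_{s+1}-\chi_s)$ to both $\chi_s$ and
$\chi_{s+1}$. Its matrix is therefore
$1+v_n(e_{i_n}-h_{i_n}-f_{i_n})=\exp(v_n\xi_{i_n})$.

This change exchanges the vertical step $s$ with the horizontal step $s+1$.
Label horizontal steps by their columns and vertical steps by their rows. No two
labels are exchanged twice, so the sequence $(i_n)$ is reduced. After $N=lmd$
changes the staircase is translated by $(0,md)$, or equivalently by $(ld,0)$.
Thus all horizontal labels move by $-md$ positions and all vertical ones by
$ld$ positions. It follows that $\nu_n$ is proportional to $\Pi^0_n-l/d$, where
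$\Pi_n^0$ is the diagonal projector marking the horizontal steps. We put
$z_n=\mu^p(\Pi^0_n-l/d)$.

{\em The resolvent.} Iterating (\ref{Moutard}), one expands $\Phi(j,k)$ as a
series in $\Phi(j',0)$, $j'\le j$, and also as a series in $\Phi(0,k')$,
$k'\ge k$. Both leading coefficients are invertible. Let $V_1,V_2$ be the
modules of series of these two kinds, and $\hat V$ the module of series
$\sum_{s\le s_0}c_s\Phi_s$. The expansions define a map
$\hat V\to V_1\oplus V_2$. If $\Phi_s=\Phi(j,k)$, it sends
\begin{equation}\label{filt}
 \hat V^{\le s}\to V_1^{\le j}\oplus V_2^{\ge k}.
\end{equation}
The successive quotients of both filtrations have rank one, and the induced
maps between them are invertible. Hence all the maps (\ref{filt}) are
isomorphisms.

Let $\Pi$ be the projector of $\hat V$ onto $V_1$ along $V_2$. It does not
depend on the choice of the reference row and column, so its matrix $\Pi_n$ in
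the $n$-th basis is $d$-periodic. By (\ref{filt}), this matrix is lower
triangular with the diagonal $\Pi^0_n$. Both properties survive conjugation by
$1+S^{-1}$, which we apply to all matrices from now on. The unitriangular matrix
$\Pi_n\Pi^0_n+(1-\Pi_n)(1-\Pi^0_n)$ conjugates $\Pi^0_n$ into $\Pi_n$. Therefore
$\mu^p(\Pi_n-l/d)$ solves (\ref{locres}) on the whole lattice and is equal to
$R_n(z)$.

{\em The flow.} By (\ref{PQ}), the rule $\psi_{,t_p}=\mathsf A\psi$ extends
$\partial_{t_p}$ to $V$. Let $\Phi_s=\Phi(j,k)$. The element
$\partial_{t_p}\Phi_s$ is a finite combination of symbols from the row $k$, so
its image in $V_2$ lies in $V_2^{\ge k}$. In $V_1$ we have
$\mathsf L\psi=\lambda\psi$, so its image there is
$\Phi_{s+pd}-\mathsf H\Phi_s$, where $\mathsf H\Phi_s\in V_1^{\le j}$. By
(\ref{filt}),
\[
 \partial_{t_p}\Phi_s-\Pi\Phi_{s+pd}\in\hat V^{\le s}.
\]
Hence the traceless part $\tilde A_n$ of the matrix of $\partial_{t_p}$ differs
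from $R_n(z)$ by an element of $\mf b$. Thus $C_n=\tilde A_n-\pi_+R_n(z)$ lies
in $\mf b$, and
\[
 C_{n+1}-L_nC_n=c_n\xi_{i_n},\qquad c_n=\partial_{t_p}v_n-\partial_zv_n .
\]
Since $\xi_{i_n}\notin\mf b$, either of $C_n,C_{n+1}$ is determined by the other
one and by $v_n$. Also, $C_n$ depends only on the $v_j$ with $|j-n|$ bounded.
Starting far on the left we see that $C_n$ does not depend on $v_j$ for
$j\ge n$. Starting far on the right we see the same for $j<n$. So $C_n$ is
constant.

The terms of orders $0$ and $1$ in $v_n$ now give $C_n=C$ and
$[C,\xi_i]=\omega_i\xi_i$, whence $c_n=\omega_{i_n}v_n$. Both flows commute with
$T$, because the change $n\to n+1$ acts on the word and on $z_n$ by a rotation
of the Dynkin diagram. Therefore $\omega_i=\omega$ for all $i$. The invariance
of the form gives
$0=2\omega\langle\xi_0,\xi_1\rangle=2\omega\langle h_0,h_1\rangle$, and
$\omega=0$.
\end{proof}

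\section{Continuous limit}\label{s:lim}

In this section $a=0$, except for the final remark. We find a stationary
solution, choose a flow whose matrix $A_0$ on this solution begins with
$\Lambda_p$, and then dress the solution by the group $\mathcal B$.

\subsection{Stationary solutions}

Take $\eta\in\mf h$ and define $N$-periodic sequences by
\begin{equation}\label{vac}
 \eta_0=\eta,\qquad \eta_{n+1}=s_{i_n}\eta_n,\qquad
 \bar v_n=-\alpha_{i_n}(\eta_n).
\end{equation}
Put $\Lambda=\sum_{n=0}^{N-1}\bar v_ne_{i_n}$. We assume that no real root
vanishes on $\eta$, so that $\bar v_n\ne0$, and that $\Lambda\ne0$. This is true
for generic $\eta$, since $\Lambda$ is linear in $\eta$ and all $\bar v_n$ are
positive at $\eta=\nu_0$. We have $\sum\bar v_nh_{i_n}=\eta_N-\eta_0=0$, so
$\Lambda$ is as in section \ref{s:DS}.

Let $\bar L_n=e^{\eps\bar v_ne_{i_n}}$ and $J_n=f+\eps\eta_n$. For $i=i_n$,
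\[
 \bar L_nJ_n=f+\eps(\eta_n+\bar v_nh_i)
  -\eps^2\bar v_n\bigl(\bar v_n+\alpha_i(\eta_n)\bigr)e_i=J_{n+1}.
\]
Such realizations of reflections by gauge transformations are familiar from
\cite{NY}. The formula has three consequences.

(a) {\em If $X_{n+1}=\bar L_nX_n$ and $[X_n,J_n]=0$, then the sequences
$\pi_\pm X_n$ have the same two properties.} Indeed, $[\pi_+X_n,J_n]$ has only
components of degrees $\ge0$, and $[\pi_-X_n,J_n]$ has only components of
degrees $<0$, so both vanish. As in Theorem \ref{th:flows}(i), the difference
$\pi_+X_{n+1}-\bar L_n\pi_+X_n$ is a multiple of $e_{i_n}$. It commutes with
$J_{n+1}$, hence it is zero.

(b) {\em The resolvents evaluated at $v=\eps\bar v$ commute with $J_n$.} This
follows from Lemma \ref{l:decay} applied to $[g_j^{-1}J_j,z_j]$. Together with
(a), it shows that $\eps\bar v_n$ is a stationary solution of all flows.

(c) {\em The centralizer $\mf c$ of $J_0$ in $\mf g[[\eps]]$ is abelian, and it
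reduces to $\mf s$ modulo $\eps$.} By (\ref{s}), one finds recursively
$G=\exp\sum_{j>0}\eps^jG^{(j)}$, $G^{(j)}\in\mf g^j$, such that
$G^{-1}J_0\in\mf s[[\eps]]$. Thus $G\mf s[[\eps]]\subset\mf c$. Equality holds
because the first nonzero coefficient of any element of $\mf c$ commutes
with $f$.

Since $\bar L_{N-1}\cdots\bar L_0$ fixes $J_0$, the Campbell--Hausdorff formula
gives
\begin{equation}\label{mon}
 \bar L_{N-1}\cdots\bar L_0=e^{\eps\Lambda_\eps},\qquad
 \Lambda_\eps=\Lambda+O(\eps)\in\mf c\cap\mf n_+[[\eps]].
\end{equation}

\subsection{Choice of the flow}

Let $\bar R(z)$ be the value of $R_0(z)$ at $v=\bar v$, and
$\bar A(z)=\pi_+\bar R(z)$.

\begin{lemma}\label{l:dense}
Let $\mf g$ be untwisted or the word be regular. There is a nonempty Zariski
open set of $\eta$ with the following property: for every $p>0$ and
$\Lambda_p\in\mf s^p$, there exists $z\in\mf z_+$ such that
\[
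 \bar A(z)=\Lambda_p+\text{terms of degree greater than }p.
\]
In the untwisted case one can take $z\in\mu\,\CC[\mu]\nu_0$.
\end{lemma}
\begin{proof}
In the untwisted case we replace $\mf z$ by $\CC[\mu^{\pm1}]\nu_0$ throughout
the proof. By (a) and (b), $\bar A(z)$ commutes with $J=f+\eta$, so its
component of lowest degree lies in $\mf s$. The form $\langle\,,\rangle$ pairs
$\mf s^q$ with $\mf s^{-q}$ nondegenerately. It is therefore enough to show that
$\langle\,\cdot\,,\bar A(z)\rangle$ can be any functional on
$\mf s^{-1}\oplus\dots\oplus\mf s^{-p}$.

Suppose that this is false. Then there is a nonzero $Y\in\mf s_-$ with
$\langle Y,\bar R(z)\rangle=\langle Y,\bar A(z)\rangle=0$ for all $z\in\mf z_+$.
For $\deg z\le0$ we have $\langle Y,\bar R(z)\rangle=0$ automatically. Replacing
$z$ by $\mu^kz$, $k\in\mathbb Z$, we obtain
\begin{equation}\label{orth}
 (Y,\bar R(z))=0,\qquad z\in\mf z.
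\end{equation}

Let $\mf a$ be the centralizer of $J$ over the field $\CC(\mu)$. The argument of
(c) at $\eps=1$ shows that its extension to $\CC((\mu))$ is spanned by the
series $GX$, $X\in\mf s$. In particular, $\dim\mf a=\bar r$. If $-q$ is the
lowest degree occurring in $Y$, then
$\langle Y,GX\rangle=\langle Y^{-q},X\rangle\ne0$ for some $X\in\mf s^q$. So we
reach a contradiction by deducing from (\ref{orth}) that $(Y,\mf a)=0$.

{\em Regular words.} Here $\mf z=\mf t$ has rank $\bar r$. If $z$ runs over a
homogeneous basis of $\mf t$ over $\CC[\mu^{\pm1}]$, the series $\bar R(z)$ are
independent over $\CC((\mu^{-1}))$, as one sees from their top parts. They span
the extension of $\mf a$ to this field, and we are done.

{\em Untwisted algebras.} Since $\ad\eta$ is invertible on the real root spaces,
$J=g\zeta$ with $g\in\mathcal N$ and $\zeta\in\eta+\mu^{-1}\mf h[[\mu^{-1}]]$.
The series $g^{-1}\bar R(\nu_0)$ commutes with $\zeta$, so its components lie in
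$\mf t$. It is a limit of elements of $\mathcal N\nu_0$, and (\ref{top}) gives
$\bar R(\nu_0)=g\nu_0$.

Let $P_1,\dots,P_r$ be the basic invariants of $\bar{\mf g}$, of degrees $d_j$,
with $d_r$ equal to the Coxeter number. By Kostant's results on the cyclic
element \cite{Kostant}, $f$ is regular semisimple for $\mu\ne0$, and
\[
 P_j(J)=P_j(\eta)\quad(j<r),\qquad P_r(J)=P_r(\eta)+c\mu^{-1},\quad c\ne0 .
\]
Thus $\zeta$ is a nonconstant formal arc on the curve
\[
 \Gamma=\{\zeta\in\mf h:\ P_j(\zeta)=P_j(\eta),\ j<r\},
\]
and $\mu$ is a rational function on $\Gamma$ invariant under the finite Weyl
group $W$.

For generic $\eta$ this curve is irreducible. Indeed, the equations
$P_j(\zeta)=P_j(\eta)\zeta_0^{d_j}$, $j<r$, define a complete intersection of
dimension one in $\mathbb P^r$, which is connected. Its affine part is smooth
for generic $\eta$, by Sard's theorem. At a point at infinity we have
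$P_1=\dots=P_{r-1}=0$, so $\zeta$ is conjugate to a value of $f$. Hence it is
regular and the differentials $dP_j$ are independent there. A smooth connected
curve is irreducible.

The gradients $\nabla P_j(J)=g\nabla P_j(\zeta)$ form a basis of $\mf a$, on
which the form is nondegenerate. Let $\sum y_j\nabla P_j(J)$, $y_j\in\CC(\mu)$,
be the orthogonal projection of $Y$ onto $\mf a$. Then
$y=\sum y_j\nabla P_j(\zeta)$ is a $W$-equivariant rational map
$\Gamma\to\mf h$. By (\ref{orth}), $(y,\nu_0)$ vanishes on the arc, hence on all
of $\Gamma$. By equivariance, $(y,w\nu_0)=0$ for all $w\in W$. The vectors
$w\nu_0$ span $\mf h$, so $y=0$ and $(Y,\mf a)=0$.
\end{proof}

\subsection{The long wave substitution}

\begin{theorem}\label{th:limit}
Let $a=0$, let $\mf g$ be untwisted or the word be regular, and let $\bar v_n$
be given by (\ref{vac}) with generic $\eta$. There exist differential
polynomials $Y_{n,s}$ in $\varphi_{,x}$, where $\varphi(x,\tau)\in\mf h$, with
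the following property. For every $p>0$ and $\Lambda_p\in\mf s^p$ there is
$z\in\mf z_+$ such that the substitution
\begin{equation}\label{subst}
\begin{gathered}
 v_{n+kN}(t)=\bar v_ne^{\alpha_{i_n}(\varphi)}
 \Bigl(1+\sum_{s\ge1}\eps^sY_{n,s}\Bigr),\\
 0\le n<N,\qquad x=\eps k,\qquad \tau=\eps^pt,
\end{gathered}
\end{equation}
reduces the lattice $v_{n,t}=F^z_n$, in all orders of $\eps$, to the equation
\begin{equation}\label{limit}
 \varphi_{,\tau}=-(U\Lambda_p)^0+\sum_{s\ge1}\eps^sK_s .
\end{equation}
Here $U$ is defined by (\ref{U}) with $\varphi$ in place of $\phi$, and the
$K_s$ are differential polynomials in $\varphi_{,x}$. At $\eps=0$ this is the
Drinfeld--Sokolov flow (\ref{DS}).
\end{theorem}
\begin{proof}
{\em Dressing.} We work over $\mathcal O[[\eps]]$. Let $b_0=b$ be the generic
element of $\mathcal B$. Define $b_n\in\mathcal B$ and $\hat v_n$ by
\begin{equation}\label{dress}
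 L_nb_n=b_{n+1}\bar L_n,\qquad L_n=e^{\hat v_ne_{i_n}}.
\end{equation}
To solve this equation, put $i=i_n$ and write $b_n=g\,e^{\phi_n}e^{w_nf_i}$,
where $g\in\mathcal N$ and $\log g$ has no term with $f_i$. Such $g$ form a
subgroup normalized by $SL_2$. A computation with $2\times2$ matrices shows that
$L_nb_n\bar L_n^{-1}\in\mathcal B$ exactly when
\[
 \hat v_n=\frac{\eps\bar v_ne^{\alpha_i(\phi_n)}}{1-\eps\bar v_nw_n}.
\]
The step from $n+1$ to $n$ is similar. All $b_n$ coincide modulo $\eps$, so
\[
 v_n:=\hat v_n/\eps=\bar v_ne^{\alpha_{i_n}(\phi)}+O(\eps).
\]

{\em The shift.} Put $\partial_x=D_{\Lambda_\eps}$ and
$b(s)=e^{s\eps\partial_x}(b)$. By (\ref{DX}), the element
$E(s)=b(s)e^{s\eps\Lambda_\eps}b^{-1}$ satisfies
$E'E^{-1}=\eps\pi_+(b(s)\Lambda_\eps)$ and $E(0)=1$. Hence $E(1)$ lies in the
group $\exp(\eps\mf n_+[[\eps]])$. By (\ref{mon}) and (\ref{dress}), so does
$b_Ne^{\eps\Lambda_\eps}b^{-1}$. This group meets $\mathcal B$ trivially, so
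$b_N=b(1)$. The recursion (\ref{dress}) is $N$-periodic, and therefore
\begin{equation}\label{shift}
 v_{n+N}=e^{\eps\partial_x}(v_n).
\end{equation}

{\em The flows.} Let $X_0=X\in\mf g[[\eps]]$ and $X_{n+1}=\bar L_nX_n$.
Differentiation of (\ref{dress}) gives
\[
 (D_Xb_{n+1})b_{n+1}^{-1}=(D_X\hat v_n)e_{i_n}+L_n\bigl((D_Xb_n)b_n^{-1}\bigr).
\]
Projecting onto $\mf b$ and $\mf n_+$, we obtain by induction in both directions
that $(D_Xb_n)b_n^{-1}=-\pi_-(b_nX_n)$ and
\begin{equation}\label{Dv}
 (D_X\hat v_n)e_{i_n}=\pi_+(b_{n+1}X_{n+1})-L_n\pi_+(b_nX_n).
\end{equation}

The elements $b_n$ carry solutions of (\ref{locres}) for the potential
$\eps\bar v$ into solutions for $\hat v$. Hence, over $\mathcal O((\eps))$,
\[
 R_n(z)[\hat v]=b_nR_n(z)[\eps\bar v],\qquad
 A_n[\hat v]=\pi_+\bigl(b_nA_n[\eps\bar v]\bigr).
\]
By (a) and (b), formula (\ref{Dv}) applies to $X_n=A_n[\eps\bar v]$, after
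multiplication by a power of $\eps$. Its right side is then
$F^z_n[\hat v]e_{i_n}$. Applying (\ref{hom}) to each homogeneous component of
$z$, we obtain
\begin{equation}\label{FD}
 F^z_n[v]=D_Xv_n,\qquad X=\rho_\eps\bar A(z)\in\mf c.
\end{equation}
We choose $z$ by Lemma \ref{l:dense}, so that $X=\eps^p(\Lambda_p+O(\eps))$, and
put $\partial_\tau=\eps^{-p}D_X$. By (c), this derivation commutes with
$\partial_x$.

{\em Locality.} Let $\mathcal I\subset\mathcal O[[\eps]]$ be the common kernel
of the $D_Y$ with $Y\in\mf c$, $\pi_+Y=0$. By (a) and (\ref{Dv}), it contains
all $v_n^{\pm1}$. By (c), it is stable under $\partial_x$ and $\partial_\tau$.
For $i=1,\dots,r$, choose a site $0\le n_i<N$ carrying the letter $i$, and
define $\varphi=\phi+O(\eps)$ by
\begin{equation}\label{varphi}
 v_{n_i}=\bar v_{n_i}e^{\alpha_i(\varphi)}.
\end{equation}
Then $e^{\pm\alpha_i(\varphi)}$ and the components of $\partial_\tau\varphi$ and
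of $\partial_x^j\varphi$, $j\ge1$, lie in $\mathcal I$.

If $Y\in\mf s_-$, then $\pi_-(GY)=Y+O(\eps)$ belongs to $\mf c$ by (a).
Therefore the coefficient of $\eps^0$ in any element of $\mathcal I$ lies in the
algebra (\ref{ker}). Subtract the same polynomial with $\phi,D_\Lambda$ replaced
by $\varphi,\partial_x$, divide by $\eps$ and repeat. We see that $\mathcal I$
is the algebra of series in $\eps$ whose coefficients are polynomials in
$e^{\pm\alpha_i(\varphi)}$ and $\partial_x^j\alpha_i(\varphi)$. This
representation is unique, by the independence of the generators of (\ref{ker}).

The expansions of $v_n$ and $\partial_\tau\varphi$ are (\ref{subst}) and
(\ref{limit}), since $\partial_\tau\varphi=D_{\Lambda_p}\phi+O(\eps)$. The first
expansion does not depend on $z$. Left multiplication of $b$ by a constant
$e^\theta$, $\theta\in\mf h$, commutes with all $D_Y$, multiplies $v_n$ by
$e^{\alpha_{i_n}(\theta)}$ and adds $\theta$ to $\varphi$. Hence $Y_{n,s}$ and
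$K_s$ contain only derivatives of $\varphi$.

By uniqueness, (\ref{shift}) and (\ref{FD}) are identities valid for an
arbitrary function $\varphi$. They say that (\ref{subst}) solves the lattice
whenever $\varphi$ solves (\ref{limit}). Conversely, by (\ref{varphi}), the
lattice equations at the sites $n_i$ are exactly (\ref{limit}).
\end{proof}

For $a\ne0$ the same limits arise at large values of $u_n$. By (\ref{hom}), the
change $v\to cv$, $z\to\rho_cz$ amounts to replacing $a$ by $ca$. With
$c=\eps^{p+1}$, the terms containing $a$ contribute only $O(\eps)$ to the
equations written in the time $\tau$.

\section{Examples}\label{s:ex}

\begin{example}
For $A_2^{(2)}$ we have $c_{01}=-1$, $c_{10}=-4$. Put $\gamma=4a_0a_1$ and
$E_k=(\ad\xi_1)^k\xi_0$. Relations (\ref{Serre}) imply
\[
 E_5=0,\qquad [\xi_0,E_1]=-2\gamma E_0,\qquad [\xi_0,E_2]=-2\gamma E_1 .
\]
The word alternates the two letters and is regular. Returning to the notation of
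the Introduction, let $L_{2n}=e^{\xi_1/u}$, $L_{2n+1}=e^{\xi_0/w}$, and take
$z=[e_1,[e_1,e_0]]$. The matrices $A_n$ have degree $3$, so they are
combinations of $E_2,E_1,E_0,\xi_1$. Equation (\ref{zc}) determines their
coefficients:
\begin{align*}
 A_{2n}&=E_2-6uE_1+12u^2E_0+q_{-1}\xi_1,\\
 A_{2n+1}&=E_2+6uE_1+12u^2E_0+q\xi_1,\qquad q=6w(u_1+u)-2\gamma .
\end{align*}
The remaining terms of (\ref{zc}) are
\[
 (1/u)_{,t}=q-q_{-1},\qquad (1/w)_{,t}=12(u_1^2-u^2)-6\gamma(u_1-u)/w .
\]
Replacing $z$ by $-z/6$ gives (\ref{A22}). Theorem \ref{th:limit} and the two
Miura maps \cite{FG} yield all flows of both the SK and KK hierarchies from the
hierarchy of this lattice.
\end{example}

\begin{example}
The periodic repetition of any ordering of the $r+1$ vertices is a word, by
Speyer's theorem on the powers of Coxeter elements \cite{Speyer}. In this case
$\nu_{n+r+1}=\nu_n$, so the flows with $z\in\mu\,\CC[\mu]\nu_0$ are autonomous
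lattices with $r+1$ components. For an untwisted algebra they suffice to obtain
the whole hierarchy (\ref{DS}). For instance, all flows of type $E_8^{(1)}$,
which have eight components, are limits of flows of a single nine-component
lattice hierarchy.
\end{example}

\begin{example}
Take the word of Theorem \ref{th:dSK} and $a=0$. By (\ref{hom}), the resulting
flows are the parts of highest degree of the dSK$^{(l,m)}$ flows. For $l=1$ the
first of them is, up to a sign, the modified Bogoyavlensky lattice
\[
 u_{,t}=u^2(u_m\cdots u_1-u_{-1}\cdots u_{-m}).
\]
By Theorem \ref{th:limit}, on the periodic background (\ref{vac}) this scalar
hierarchy yields all flows of the modified Gelfand--Dickey hierarchy of order
$l+m$. This limit differs from the SK limit of \cite{AP}, which is taken on a
constant background with $a\ne0$.
\end{example}

\section{Conclusion}

The fractional operators (\ref{frac}) are scalar forms of chains of electrical
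generators of type $A^{(1)}$. Locality and commutativity of their flows follow
from the reducedness of the word and from the splitting (\ref{split}), and so
they extend to all affine algebras. The resulting lattices give local
discretizations of all modified Drinfeld--Sokolov flows.

Several questions remain. Theorem \ref{th:limit} is a statement about formal
series, and we give no error estimates for solutions. Its proof does not cover
irregular words for the twisted algebras, where only the analog of Lemma
\ref{l:dense} is missing. We have also not considered the Hamiltonian structures
of these lattices.

\end{document}
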